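\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\newcommand{\topic}[1]{\bigbreak\noindent\textsc{#1}\medbreak}
\newcommand{\obs}{\smallskip\noindent$\bullet$\ \,}
\newcommand{\df}[1]{\textbf{\textit{#1}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Adm}{\operatorname{Adm}}
\begin{document}

\title{The coincidence threshold of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $p$ the least prime dividing its order. For $n\ge2$, we show that every map from every $(N-1)$-connected free $G$-complex to $\R^n$ identifies two points of some orbit if and only if $N\ge(n-2)(p-1)+2$. This lowers the 1974 bound of Cohen and Connett by $p-2$. For maps from spheres to Euclidean space, it answers the question of Cohen and Lusk of when such orbits must exist and how small their union can be. The threshold is the same for every smooth $n$-manifold with noncompact universal cover.

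We also show that the known bound for $q$-fold coincidences is best possible when $3\le q\le p$, and find the least dimension of a trivial vector bundle containing the universal covering of a spherical space form.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The purpose of this paper is to find the exact range of the Borsuk--Ulam theorem for a finite group, in the form that asks for two points of one orbit with the same image.

Throughout, $G$ is a nontrivial finite group, $p$ is the least prime dividing its order, and $C\subset G$ is a subgroup of order $p$. Spaces are Hausdorff, and (co)homology of spaces is singular with coefficients in $\Fp$ unless otherwise indicated. If $G$ acts freely on $X$, then a \df{$q$-fold coincidence} of a map $f\colon X\to Y$ is a set of $q$ points in one orbit with the same image. The union of the orbits that contain one is a closed set $A_q(f)$. For $n\ge2$ and $2\le q\le p$, define the \df{coincidence threshold}
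$$
N_q(G,n)=\min\left\{N \;\middle|\; \begin{array}{l}
A_q(f)\ne\emptyset \text{ for every map } f\colon X\to\R^n\\
\text{from an $(N-1)$-connected free $G$-complex}
\end{array}\right\}.
$$
In this language the classical theorem reads $N_2(\Z/2,n)=n$.

Cohen and Connett \cite{CC} proved that $N_2(\Z/p,n)\le(n-1)(p-1)+1$. Cohen and Lusk \cite{CL1} then took up the problem of determining when every map must identify two points of an orbit, and of finding the least possible dimension of the union of such orbits. In \cite{CL2} they obtained the bound
$$
N_q(\Z/p,n)\ \le\ (n-1)(p-1)+q-1 \eqno(*)
$$
for $q=2$ and for $q\ge(p+1)/2$, and conjectured it for all $q$. After work of Bolotov and Volovikov, the conjecture was proved in full by Karasev and Volovikov \cite{KV}. Extensions to elementary abelian groups are in \cite{KV} and \cite{BLZ}.

These results bound the cohomological index or the genus of a configuration space. For $q=2$ that method can go no further, since the index of the space of $p$ points in $\R^n$ is exactly $(n-1)(p-1)$; see \cite{Co} and \cite[\S1.5]{BLZ}. It is elementary that $(*)$ is sharp for $q=p$, and braid groups give a better bound for double coincidences in the plane (compare \cite{Con,CC}). To our knowledge the true value was not known in general. We show that
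$$
N_q(G,n)=\begin{cases}
(n-2)(p-1)+2 & \text{if } q=2,\\
(n-1)(p-1)+q-1 & \text{if } 3\le q\le p.
\end{cases}
$$

Section 1 contains the upper bounds. The gain for $q=2$ comes from higher order linking. The images of the points of an orbit form a family of $p$ moving punctures in $\R^n$, and we work with the loop space of their complement. Its cohomology plays the part of the Magnus expansion in Milnor's link invariants \cite{Mi}.

In section 2 we construct maps without coincidences in every dimension below the threshold. This gives the formula above, the least dimension of $A_q(f)$ for maps from spheres, and an application to finite coverings.

In section 3 the result for $q=2$ is extended to targets with noncompact universal cover. Closed targets with finite fundamental group, and multiplicities $q>p$, are not treated. Two lemmas are proved in the appendices.

The following standard facts will be used repeatedly.

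\obs For a finite $G$-set $S$, let $F_q(Y,S)\subset Y^S$ consist of the tuples with no $q$ equal entries, and write $F=F_2$. The group acts by $(gy)_{gi}=y_i$. Setting $f_h(x)=f(h^{-1}x)$ identifies maps $f\colon X\to Y$ without $q$-fold coincidences with equivariant maps $(f_h)\colon X\to F_q(Y,G)$. Such a map has no $q$-fold coincidences for the action of $C$ either.

\obs The space $F_q(\R^d,S)$ is the complement of finitely many linear subspaces of codimension $(q-1)d$, so it is $((q-1)d-2)$-connected.

\obs A free $G$-complex of dimension at most $m$ maps equivariantly to any $(m-1)$-connected $G$-space. We write $E$ for a contractible free $G$-complex. Its skeleton $E^{(m)}$ is $(m-1)$-connected.

\obs Let $w_i$ be a generator of $H^i(BC)\cong\Fp$, and use the same name for its pullback to the quotient of a free $C$-space. The product $w_1w_{j(p-1)}$ is a nonzero multiple of $w_{j(p-1)+1}$. Call a nonempty space $X$ \df{acyclic below $N$} if $\widetilde H^i(X)=0$ for $i<N$. If $C$ acts freely on such a space, the spectral sequence of the covering shows that $w_i\ne0$ in $H^i(X/C)$ for all $i\le N$.

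\section{Forcing coincidences}

This section proves the upper bounds for the threshold, assuming only that the domain is acyclic mod $p$ in the appropriate range. The one cohomology operation needed is Steenrod's external power.

\topic{Norms}

For any space $U$ and class $u\in H^k(U)$, Steenrod's construction gives a class in $H^{pk}(E\times_CU^C)$, natural in $U$, that restricts to the $p$-fold cross product of $u$ \cite[Ch.~VII]{SE}. If $C$ acts freely on $U$, pull this class back along the equivariant map $x\mapsto(h^{-1}x)_{h\in C}$. The result is the \df{norm}
$$
\Nm(u)\in H^{pk}(U/C).
$$
It is natural for equivariant maps, and $\Nm(0)=0$.

Suppose that $U=X\times S^k$, where $k\ge1$ and $C$ acts freely on $X$ and trivially on $S^k$. For any nonzero $\iota\in H^k(S^k)$ we have
\begin{equation}\label{eq:norm}
\Nm(1\times\iota)=c\,w_{k(p-1)}\times\iota\qquad\text{with } c\ne0.
\end{equation}
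Indeed, this norm is pulled back from the restriction of the external power of $\iota$ to the diagonal $BC\times S^k$. The components of that restriction are, up to units, the Steenrod operations on $\iota$, and on a sphere only the identity operation is nonzero.

\topic{Double coincidences}

\begin{theorem}\label{thm:double}
Let $n\ge2$ and $N=(n-2)(p-1)+2$. If $C$ acts freely on a space $X$ that is acyclic below $N$, then every map $f\colon X\to\R^n$ identifies two points of an orbit.
\end{theorem}

For example, given a free action of $\Z/7$ on $S^9$, every map $S^9\to\R^3$ identifies two points of an orbit. The first sphere to which $(*)$ applies is $S^{13}$.

To prepare for the proof, replace $X$ by the realization of its singular complex, so that it is a connected free $C$-complex. Suppose that the points $f_h(x)$, $h\in C$, are distinct for every $x$, and assume for now that $n\ge3$.

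Identify $\R^n$ with the interior of the unit ball $D$, and fix a basepoint $o\in\partial D$. Set
$$
Y_x=D-\{f_h(x)\mid h\in C\},\qquad L=\{(x,\gamma)\mid x\in X,\ \gamma\in\Omega Y_x\},
$$
where loops are based at $o$. Since $Y_{gx}=Y_x$, the group $C$ acts freely on $L$ through the first coordinate. By isotopy extension, the spaces $Y_x$ form a fiber bundle over $X/C$ with local trivializations that fix $\partial D$. Hence $L/C\to X/C$ is a bundle with fiber $\Omega Y_x$. The constant loops form a section, which we identify with $X/C$.

\begin{lemma}\label{lem:inject}
In degree $e=p(n-2)+1$, restriction to a fiber
$$
H^e(L/C,X/C)\longrightarrow H^e(\Omega Y_x)
$$
is injective.
\end{lemma}

\begin{proof}
The space $Y_x$ is homotopy equivalent to a wedge of $p$ spheres of dimension $n-1$, one around each puncture. By the Bott--Samelson theorem \cite{BS}, $H_*(\Omega Y_x)$ is the free associative algebra on the $p$ corresponding classes of degree $n-2$.

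The monodromy acts by algebra automorphisms. It permutes the generators as it permutes the punctures, that is, by translation through the homomorphism $\pi_1(X/C)\to C$. Translation permutes the nonempty words in the generators freely. Thus the local system $\widetilde H^j(\Omega Y_x)$ comes from a free $\Fp[C]$-module of some finite rank $r_j$, and $r_j=0$ for $j<n-2$.

By Shapiro's lemma, the Serre spectral sequence of the pair $(L/C,X/C)$ has
$$
E_2^{i,j}\cong H^i(X)^{r_j}.
$$
If this group is nonzero and $i+j=e$, then $i\le e-(n-2)=N-1$, and so $i=0$ by the hypothesis on $X$. Therefore the edge homomorphism is injective in degree $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}]
We continue with the case $n\ge3$. Let $\kappa\colon S^{n-1}\to S^{n-1}$ be a map of degree one that sends the closed hemisphere centered at $o$ to $o$. Define
$$
\lambda_x\colon Y_x\to S^{n-1},\qquad \lambda_x(y)=\kappa\left(\frac{y-f(x)}{|y-f(x)|}\right).
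$$
This map is based, since $\langle o-f(x),o\rangle>0$, and it has degree one on $\partial D$. Let $u\in H^{n-2}(L)$ be the pullback of a generator of $H^{n-2}(\Omega S^{n-1})$ under $(x,\gamma)\mapsto\lambda_x\circ\gamma$.

The class $u$ vanishes on the constant loops, so by naturality $\Nm(u)$ vanishes on $X/C$. Hence $w_1\Nm(u)$ comes from $H^e(L/C,X/C)$. It restricts to zero on a fiber because $w_1$ does. By Lemma \ref{lem:inject},
\begin{equation}\label{eq:vanish}
w_1\Nm(u)=0.
\end{equation}

We now evaluate this class on the boundary sphere, which lies in every $Y_x$. Let $\sigma\colon S^{n-2}\to\Omega(\partial D)$ be adjoint to a based homeomorphism $\Sigma S^{n-2}\cong\partial D$. The map
$$
b\colon X\times S^{n-2}\to L,\qquad b(x,s)=(x,\sigma(s))
$$
is equivariant for the trivial action on the sphere. The class $b^*u$ vanishes on $X\times\{*\}$. It is nonzero on $\{x\}\times S^{n-2}$, since $\lambda_x$ has degree one on $\partial D$. As $X$ is connected, $b^*u=1\times\iota$ with $\iota\ne0$. Equations \eqref{eq:norm} and \eqref{eq:vanish} give
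$$
0=w_1\Nm(b^*u)=c\,w_1w_{(n-2)(p-1)}\times\iota.
$$
Thus $w_{N-1}=0$ in the cohomology of $X/C$, which is impossible when $X$ is acyclic below $N$.

For $n=2$ we use the familiar braid group argument. The pure braid group $\pi_1F(\R^2,C)$ has a finite normal series with free quotients \cite{FN}, so each of its nontrivial subgroups maps onto $\Z/p$. Since $H^1(X)=0$, the image of $\pi_1X$ in it is trivial. It follows that $C=\pi_1(X/C)/\pi_1X$ embeds in $\pi_1(F(\R^2,C)/C)$. But this is a subgroup of the braid group, which is torsion free.
\end{proof}

\topic{Higher multiplicities}

For $q\ge3$ the upper bound is known. We include a proof, which is essentially that of \cite{KV}.

\begin{theorem}[\cite{CL2,KV}]\label{thm:known}
Let $2\le q\le p$ and $N=(n-1)(p-1)+q-1$. If $C$ acts freely on a space $X$ that is acyclic below $N$, then every map $X\to\R^n$ has a $q$-fold coincidence.
\end{theorem}

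\begin{proof}
Write a point of $F_q(\R^n,C)$ as $(a,y)$, with $a\in\R^C$ and $y\in(\R^{n-1})^C$. Let $\bar y$ be the result of subtracting the mean from each entry of $y$. Let $\bar a_h=\max(0,a_h-a^*)$, where $a^*$ is the $q$th largest entry of $a$, counted with multiplicity.

At most $q-1$ entries of $\bar a$ are nonzero. Also $(\bar a,\bar y)\ne0$, for otherwise $q$ entries of $(a,y)$ would agree. Normalizing $(\bar a,\bar y)$ therefore maps $F_q(\R^n,C)$ equivariantly to a polyhedron of dimension $N-1$, on which $C$ acts freely because $q-1<p$. So $w_N$ vanishes on $F_q(\R^n,C)/C$, and there is no equivariant map from $X$ to $F_q(\R^n,C)$.
\end{proof}

\section{Avoiding coincidences}

In this section we show that the bounds of section 1 are attained. Write $\R^n=\R^d\times\R^{n-d}$. The second factor can be used to keep any $p$ points from meeting, except in codimension $(n-d)(p-1)$. Smaller clusters have no symmetry and can be separated in the first factor. The work lies in doing this compatibly for all clusters.

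\topic{Admissible maps}

Fix a finite $G$-set $S$ and integers $q\ge2$ and $d\ge1$ with
$$
r=(q-1)d-2\ \ge\ 0.
$$
Let $Q=[0,1]^S$, and for $t\in Q$ set $J(t)=\{j\mid t_j=0\}$. By a \df{face} of $Q$ we mean one of the subcubes
$$
Q_T=\{t\mid t_j=1\text{ for all } j\notin T\},\qquad T\subset S.
$$
The \df{rim} $R_T$ of $Q_T$ is the union of the faces $Q_{T'}$ with $T'\subsetneq T$.

Let $K$ be a union of faces. A map $\phi\colon K\to(\R^d)^S$ is \df{admissible} if, for every $t\in K$, no $q$ of the points $\phi_j(t)$ with $j\in J(t)$ are equal. These maps form a space $\Adm(K)$ with the uniform topology. It is a model for a homotopy limit of configuration spaces under the maps that forget points, a device familiar from embedding calculus \cite{MV}. The following is proved in Appendix A.

\begin{lemma}\label{lem:extend}
If $K'\subset K$ are unions of faces, then every fiber of the restriction map $\Adm(K)\to\Adm(K')$ is nonempty and $r$-connected.
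\end{lemma}

\begin{theorem}\label{thm:construct}
With $S,q,d,r$ as above and $n\ge d$, every free $G$-complex of dimension at most $(n-d)(p-1)+r+1$ maps equivariantly to $F_q(\R^n,S)$.
\end{theorem}

\begin{proof}
If $n=d$, the target is $r$-connected. If $|S|<p$, then $G$ acts trivially on $S$ and a constant map will do. So assume that $n>d$ and $|S|\ge p$.

Let $K$ be the union of the faces $Q_T$ with $|T|<p$. The group acts on $\Adm(K)$ and $\Adm(Q)$ by $(g\phi)(t)=g\phi(g^{-1}t)$. We first construct a fixed point $\phi^0\in\Adm(K)$, by induction on $|T|$ and one orbit of faces at a time.

Suppose that $\phi^0$ has been defined equivariantly on the faces smaller than $Q_T$. Extend it admissibly from $R_T$ to $Q_T$ by Lemma \ref{lem:extend}. The stabilizer $G_T$ fixes $T$ pointwise, since $|G|$ is prime to $|T|!$. Averaging the extension over $G_T$ therefore changes neither its values on $R_T$ nor its entries indexed by $T$. As $J(t)\subset T$ on $Q_T$, the average is still admissible. Translating it by $G$ defines $\phi^0$ on the orbit of $Q_T$.

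Let $\Phi\subset\Adm(Q)$ be the space of extensions of $\phi^0$. It is $G$-invariant, and $r$-connected by Lemma \ref{lem:extend}. For $y\in(\R^{n-d})^S$ and $i\in S$, define $t^i(y)\in Q$ by
$$
t^i(y)_j=\min(1,|y_i-y_j|),
$$
and for $\phi\in\Phi$ define $\Psi(\phi,y)\in(\R^n)^S$ by
$$
\Psi(\phi,y)_i=\big(\phi_i(t^i(y)),\,y_i\big).
$$
The map $\Psi$ is equivariant. If $q$ indices $i$ have the same $y_i$, then they have the same $t=t^i(y)$, and all lie in $J(t)$. By admissibility the corresponding points $\phi_i(t)$ are not all equal. Thus $\Psi$ takes values in $F_q(\R^n,S)$.

Now let $U=F_p(\R^{n-d},S)$. For $y\in U$, let $\delta(y)>0$ be the least diameter of a collection of $p$ entries of $y$, and set $\hat y=2y/\delta(y)$. For each $i$, fewer than $p$ indices $j$ satisfy $|\hat y_i-\hat y_j|<1$, so $t^i(\hat y)\in K$. Hence $\Psi(\phi,\hat y)$ does not depend on $\phi$. Since $\Psi(\phi,0)$ does not depend on $y$, the formula
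$$
(\phi,s,y)\longmapsto\Psi(\phi,s\hat y),\qquad 0\le s\le1,
$$
defines an equivariant map from the join $\Phi*U$ to $F_q(\R^n,S)$.

The space $U$ is $((n-d)(p-1)-2)$-connected, so the join is $((n-d)(p-1)+r)$-connected. It therefore receives an equivariant map from every free $G$-complex of the stated dimension.
\end{proof}

\topic{The threshold}

\begin{theorem}\label{thm:main}
For $n\ge2$,
$$
N_q(G,n)=\begin{cases}
(n-2)(p-1)+2 & \text{if } q=2,\\
(n-1)(p-1)+q-1 & \text{if } 3\le q\le p.
\end{cases}
$$
Moreover, every free $G$-complex of dimension less than $N_q(G,n)$ has a map to $\R^n$ without $q$-fold coincidences.
\end{theorem}

\begin{proof}
Let $N$ be the right hand side. Theorems \ref{thm:double} and \ref{thm:known} give $N_q(G,n)\le N$. Apply Theorem \ref{thm:construct} with $S=G$, taking $d=2$ and $r=0$ if $q=2$, and $d=1$ and $r=q-3$ if $q\ge3$. In both cases it applies to all complexes of dimension at most $N-1$. One of these is the $(N-2)$-connected complex $E^{(N-1)}$, so $N_q(G,n)\ge N$.
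\end{proof}

For spheres this answers both parts of the question of Cohen and Lusk.

\begin{corollary}\label{cor:sphere}
Let $G$ act freely and simplicially on $S^m$, and set $N=N_q(G,n)$. Every map $f\colon S^m\to\R^n$ has a $q$-fold coincidence if and only if $m\ge N$. In that case
$$
\min_f\ \dim A_q(f)=m-N.
$$
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{thm:main}. Let $m\ge N$. The lower bound on the dimension is the usual duality argument, as in \cite{CL2,KV}. If $A=A_q(f)$ had covering dimension less than $m-N$, its \v Cech cohomology would vanish in degrees $\ge m-N$. By Alexander duality, $S^m-A$ would be acyclic below $N$. It would then contain a $q$-fold coincidence of $f$, by Theorem \ref{thm:double} or \ref{thm:known}, which is absurd.

To attain the bound, let $X$ be the $(N-1)$-skeleton of $S^m$, and choose $f^0\colon X\to\R^n$ without $q$-fold coincidences. Let $X^*$ be the subcomplex of the barycentric subdivision spanned by the barycenters of the simplices of dimension at least $N$. It has dimension $m-N$, and $S^m$ lies in the join $X*X^*$. The join coordinates give an equivariant retraction $\rho\colon S^m-X^*\to X$ and an invariant function $\tau\colon S^m\to[0,1]$ vanishing exactly on $X^*$. The map $f=\tau\cdot(f^0\circ\rho)$, extended by zero, has $A_q(f)=X^*$.
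\end{proof}

\topic{Embeddings of coverings}

A finite covering of $B$ \df{embeds in $B\times\R^n$} if it is isomorphic over $B$ to a subspace of this product. When $B$ is a complex, this is always possible for $n=\dim B+1$, as shown by Hansen \cite{Ha}. Much less room is needed if the monodromy group has odd order.

\begin{corollary}
Let $n\ge2$. A finite covering of a connected complex $B$ with monodromy group $G$ embeds in $B\times\R^n$ whenever $\dim B\le(n-2)(p-1)+1$. If $G$ acts freely and simplicially on $S^m$, $m\ge2$, then the least $n$ for which $S^m\to S^m/G$ embeds is
$$
2+\left\lceil\frac{m-1}{p-1}\right\rceil.
$$
\end{corollary}

\begin{proof}
Write the covering as $X\times_GS$, where $X\to B$ is a regular $G$-covering and $S$ is the fiber. An embedding is the same as an equivariant map $X\to F(\R^n,S)$. Apply Theorem \ref{thm:construct} with $q=d=2$, and Corollary \ref{cor:sphere}.
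\end{proof}

For $m=3$ and $|G|$ odd the least value is $n=3$. This agrees with Melikhov's answer to a question of Petersen about $3$-dimensional lens spaces \cite{Me}.

\section{Maps to other manifolds}

Here we show that the threshold for double coincidences is unchanged when $\R^n$ is replaced by a noncompact $n$-manifold, or by one with infinite fundamental group. Manifolds are smooth, connected and without boundary, and $N=(n-2)(p-1)+2$.

\begin{theorem}\label{thm:manifold}
Let $M$ be a manifold of dimension $n\ge2$ with noncompact universal cover. Every map from an $(N-1)$-connected free $G$-complex to $M$ identifies two points of an orbit. Every free $G$-complex of dimension less than $N$ has a map to $M$ that is injective on each orbit.
\end{theorem}

\topic{Brunnian classes}

Suppose that $M$ is simply connected and noncompact, and that $n\ge3$. Then the configuration spaces of $M$ are simply connected, so basepoints may be ignored and $\pi_kF(M,C)$ is a $C$-module. Let $B_k(M)$ be the submodule of \df{Brunnian} classes, those that become trivial when any one of the $p$ points is forgotten. Classes of this kind underlie Koschorke's generalization of Milnor's invariants \cite{Ko}. The following facts are proved in Appendix B.

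\begin{lemma}\label{lem:brunnian}
\textup{(a)} The $C$-module $\pi_kF(M,C)$ is the direct sum of $B_k(M)$ and a module induced from the trivial subgroup.

\textup{(b)} $B_k(M)=0$ for $k<N-1$, and a chart $\R^n\subset M$ induces an isomorphism $B_{N-1}(\R^n)\cong B_{N-1}(M)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
The second statement follows from Theorem \ref{thm:main} by working in a chart. For the first, the domain is simply connected, so the map lifts to the universal cover, and it suffices to find a coincidence of the lift. Thus we may take $M$ simply connected and noncompact. If $n=2$, then $M$ is the plane and Theorem \ref{thm:double} applies, so let $n\ge3$.

A map without coincidences would give a $C$-equivariant map $\phi\colon E^{(N)}\to F(M,C)$. By Theorem \ref{thm:construct} there is also a $C$-equivariant map $\psi\colon E^{(N-1)}\to F(\R^n,C)$. We compare the two by equivariant obstruction theory \cite[\S II.3]{tD}.

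Let
$$
\theta\in H^N\big(C;\pi_{N-1}F(\R^n,C)\big)
$$
be the obstruction class of $\psi$. It is nonzero, for otherwise $\psi|E^{(N-2)}$ would extend over $E^{(N)}$, contrary to Theorem \ref{thm:double}. Let $j\colon F(\R^n,C)\to F(M,C)$ be induced by a chart. Induced modules have no cohomology in positive degrees, so Lemma \ref{lem:brunnian} shows that $j_*\theta\ne0$.

The lemma also gives $H^k(C;\pi_kF(M,C))=0$ for $1\le k\le N-2$. Hence $j\psi$ and $\phi$ are equivariantly homotopic on $E^{(N-2)}$, and so have the same obstruction class in degree $N$. That of $j\psi$ is $j_*\theta$, while that of $\phi$ is zero. This is a contradiction.
\end{proof}

Some hypothesis on $M$ is needed, as the identity map of $S^n$ with the antipodal action shows.

\begin{question}
For odd $p$, what is the threshold for maps to a closed simply connected manifold, and in particular to $S^n$?
\end{question}

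\appendix

\section{Proof that admissible maps extend}

We prove Lemma \ref{lem:extend}. Fix a tuple $b\in(\R^d)^S$ with distinct entries, and regard $Q_T$ as the cube $[0,1]^T$. For $I\subset S-T$, call a map $\phi$ on $Q_T$ \df{$I$-admissible} if no $q$ of the points $\phi_j(t)$ with $j\in J(t)\cup I$ are ever equal. Let $\mathcal F(T,I)$ be the space of $I$-admissible maps that equal $b$ on $R_T$.

\begin{claim}
The space $\mathcal F(T,I)$ is $r$-connected.
\end{claim}

\begin{proof}
We use induction on $|T|$, for all $I$ at once. If $T=\emptyset$, then the space is the product of $F_q(\R^d,I)$ with a Euclidean space. Otherwise choose $l\in T$, set $T'=T-\{l\}$, and write $t=(t',t_l)$. Consider a family of maps $\phi\in\mathcal F(T,I)$ parametrized by a sphere of dimension at most $r$. We deform it to the constant map $b$ in three steps, suppressing the parameter.

First, the restrictions of the maps $\phi$ to $t_l=0$ form a family in $\mathcal F(T',I\cup\{l\})$. By induction there is a homotopy $\eta_s$ from this family to $b$. Insert it in a collar by setting
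$$
\phi^s(t',t_l)=\begin{cases}
\phi\big(t',(1+s)t_l-s\big) & \text{if } (1+s)t_l\ge s,\\
\eta_{s-(1+s)t_l}(t') & \text{otherwise.}
\end{cases}
$$
This is a homotopy in $\mathcal F(T,I)$. After it, $\phi=b$ on the set $Z=R_T\cup\{t_l=0\}$.

Second, precompose each coordinate of the cube with the function $v\mapsto\min(1,\max(0,3v-1))$. This function is linearly homotopic to the identity through maps that fix $0$ and $1$. Such maps can only enlarge $J(t)$, so they preserve $I$-admissibility. We may therefore assume that the whole family equals $b$ on a fixed neighborhood of $Z$. Choose $\beta\colon Q_T\to[0,1]$ equal to $0$ on $Z$ and to $1$ outside this neighborhood.

By compactness there is a point $z\in\R^d$ that is not a value of any entry of any map in the family. Choose a path $\gamma$ from $b_l$ to $z$ such that replacing $b_l$ by a point of $\gamma$ never produces $q$ equal entries in $b$. Any path will do if $q\ge3$. If $q=2$ then $d\ge2$, and the path can avoid the other entries. Let $\phi'$ be obtained from $\phi$ by replacing its $l$th entry with $\gamma\circ\beta$. The linear homotopy from $\phi$ to $\phi'$ is constant on $Z$. Off $Z$ it moves only the entry $l$, which is not in $J(t)\cup I$. So it lies in $\mathcal F(T,I)$.

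Third, observe that for every $t$, no $q$ of the points $\phi'_j(t)$ with $j\in J(t)\cup I\cup\{l\}$ are equal. Where $\beta=1$, the $l$th point is $z$ and differs from all the others. Where $\beta<1$, the other points are those of $b$, and the choice of $\gamma$ applies. It follows that $\phi'(t',s+(1-s)t_l)$, for $0\le s\le1$, is a homotopy in $\mathcal F(T,I)$. It ends at $b$.
\end{proof}

Next, restriction $\Adm(Q_T)\to\Adm(R_T)$ is a Hurewicz fibration. This is trivial for $T=\emptyset$. Otherwise set $\|t\|=\max_{j\in T}t_j$, so that $R_T=\{\|t\|=1\}$. A path $\eta_s$ in $\Adm(R_T)$ starting at $\phi|R_T$ lifts to
$$
\phi^s(t)=\begin{cases}
\phi\big((1+s)t\big) & \text{if } (1+s)\|t\|\le1,\\
\eta_{(1+s)\|t\|-1}\big(t/\|t\|\big) & \text{otherwise.}
\end{cases}
$$
These maps are admissible because scaling preserves $J(t)$, and they depend continuously on $\phi$ and $\eta$.

Finally, build $K'$ from the empty set, and then $K$ from $K'$, by attaching one face at a time along its rim. At each step the restriction map is a pullback of one of the fibrations just considered. Its fiber over the constant map $b$ is $\mathcal F(T,\emptyset)$, which is nonempty and $r$-connected. Inductively the base is path connected, so all fibers are nonempty and $r$-connected, and the total space is path connected. A composite of fibrations with such fibers again has such fibers, which proves the lemma. \qed

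\section{On Brunnian homotopy classes}

We prove Lemma \ref{lem:brunnian}. The splitting in (a) is of the kind introduced by Church, Ellenberg and Farb \cite{CEF}, and (b) is an application of the Hilton--Milnor theorem.

(a) Fix a proper ray in $M$. Given $T\subset T'\subset C$ and a class in $\pi_kF(M,T)$, represent it by configurations in a compact set $K\subset M$. Add stationary points, labeled by $T'-T$, in the component of $M-K$ that contains the tail of the ray. The configuration spaces of this component are connected, so the resulting class in $\pi_kF(M,T')$ does not depend on the choices. This defines a homomorphism that is a right inverse to forgetting the new points.

For $h\in C$, let $e_h$ be the endomorphism of $\pi_kF(M,C)$ that forgets the point $h$ and then adds it back in this way. The $e_h$ are commuting idempotents, and $ge_hg^{-1}=e_{gh}$. Thus
$$
\pi_kF(M,C)=\bigoplus_{T\subset C}\Pi_T,
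$$
where $e_h$ acts on $\Pi_T$ as zero for $h\in T$ and as the identity for $h\notin T$, and $g\Pi_T=\Pi_{gT}$. We have $\Pi_C=B_k(M)$. Also $\Pi_\emptyset=0$, since the product of all the $e_h$ factors through the homotopy of a point. The remaining subsets are permuted freely by $C$, which proves (a).

(b) Forgetting one point is a fibration \cite{FN} with fiber $M-P$, where $P$ is a set of $p-1$ points that we place in the chart. By the right inverses above, the homotopy sequence of this fibration splits, as does the corresponding sequence with one point fewer. So $B_k(M)$ is the group of classes in $\pi_k(M-P)$ that die when any one puncture is filled in.

Being noncompact, $M$ has the homotopy type of a complex of dimension less than $n$, so its identity map deforms into $M-P$. Together with small spheres about the punctures, this gives a map
$$
M\vee W\to M-P,\qquad W=\bigvee_PS^{n-1}.
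$$
It is an integral homology isomorphism of simply connected spaces, and hence an equivalence. Filling in a puncture corresponds to collapsing its sphere, and the chart corresponds to the inclusion of $W$.

The projection $M\vee W\to M$ has a section, and its homotopy fiber is $W\wedge(\Omega M)_+$, naturally in $W$ and $M$ \cite{Gr}. Set $\Lambda=S^{n-2}\wedge(\Omega M)_+$. Then $B_k(M)$ is the group of classes in $\pi_k(\bigvee_P\Sigma\Lambda)$ that die when any one summand is collapsed. By the Hilton--Milnor theorem \cite[\S XI.6]{Wh},
$$
B_k(M)\cong\bigoplus\pi_k\big(\Sigma\Lambda^{\wedge j}\big),
$$
with one summand for each basic product that involves every element of $P$, where $j\ge p-1$ is its weight.

Since $\Omega M$ is connected, $\Sigma\Lambda^{\wedge j}$ is $j(n-2)$-connected, and the inclusion $S^{n-2}\subset\Lambda$ induces an isomorphism on its homotopy group in degree $j(n-2)+1$. Now $N-1=(p-1)(n-2)+1$. So all summands vanish for $k<N-1$. For $k=N-1$ only those of weight $p-1$ remain, and on these the chart induces an isomorphism. \qed

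\end{document}
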